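\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step~#1.}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\eop}{~~$\diamond$\medskip}

\begin{document}

\title{The Sharp Solvability Threshold\\ of the Mixed $H_2/H_\infty$ Nash Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

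\begin{abstract}
We consider the differential game of Limebeer, Anderson and Hendel for mixed $H_2/H_\infty$ state feedback control of a linear system with $n$ states. Its equilibria correspond to solutions of two cross-coupled Riccati equations, whose global solvability is usually assumed. We determine how far the attenuation level $\gamma$ must lie above the optimal $H_\infty$ level $\gamma_\infty$ for a solution to exist for every system and every finite horizon: the critical value of $\gamma/\gamma_\infty$ is $(2+o(1))\,n/\log n$. Above this ratio the algebraic equations of the infinite horizon game also have a stabilizing solution, and the equilibrium cost is asymptotically that of the linear-quadratic regulator. Sharpness is shown by time-varying systems with two controls and two disturbances.
\end{abstract}

\section{Introduction}

We consider the linear system
\begin{equation}\label{plant}
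\dot x=Ax+B_1w+B_2u,\qquad x(0)=x_0\in\R^n,\qquad z=(Cx,u),
\end{equation}
where $A,B_1,B_2,C$ are bounded measurable matrix functions on $[0,T]$, and the disturbance $w$ and the control $u$ have arbitrary dimensions. Given an attenuation level $\gamma>0$, the players $w$ and $u$ minimize, respectively,
\[
J_1=\int_0^T\big(\gamma^2|w|^2-|z|^2\big)\,dt,\qquad J_2=\int_0^T|z|^2\,dt .
\]
Set $Q=C^\top C$, $S_1=\gamma^{-2}B_1B_1^\top$ and $S_2=B_2B_2^\top$. Limebeer, Anderson and Hendel \cite{LAH} proved that this game has a Nash equilibrium in linear memoryless feedbacks if and only if the system
\begin{equation}\label{ric}
\left\{
\begin{array}{ll}
-\dot X=A^\top X+XA+Q+XS_1X-XS_2Y-YS_2X+YS_2Y,& X(T)=0,\\[3pt]
-\dot Y=A^\top Y+YA+Q+XS_1Y+YS_1X-YS_2Y,& Y(T)=0,
\end{array}\right.
\end{equation}
has a solution on the whole of $[0,T]$. The equilibrium is then $u=-B_2^\top Yx$, $w=\gamma^{-2}B_1^\top Xx$.

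Let $\gamma_\infty$ be the optimal $H_\infty$ level, that is, the infimum over bounded linear state feedbacks of the $L^2$ gain from $w$ to $z$ when $x_0=0$. The equilibrium control has gain at most $\gamma$, so \eqref{ric} can be solvable only if $\gamma\ge\gamma_\infty$. We address two questions in the converse direction:

\noindent 1. whether a margin between $\gamma$ and $\gamma_\infty$ guarantees an equilibrium, with no other condition on the coefficients or on the horizon;

\noindent 2. what the least such margin is.

Let $\kappa_n$ be the infimum of the numbers $\kappa$ such that \eqref{ric} is solvable on $[0,T]$ for every $T$, every system with $n$ states and every $\gamma>\kappa\gamma_\infty$. Theorems~\ref{thm:fin} and~\ref{thm:blow} show that, for all sufficiently large $n$,
\begin{equation}\label{main}
\frac{2n}{\log n}\ \le\ \kappa_n\ \le\ \frac{2n}{\log n-6\log\log n}\,.
\end{equation}
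In particular no margin independent of the dimension suffices. Theorem~\ref{thm:inf} extends the existence statement to the infinite horizon game. Our counterexamples have time-dependent coefficients, and we do not determine the best margin in the infinite horizon case.

Both bounds come from one quantity, the gain $\Lambda$ with which the equilibrium disturbance reacts to a deviation of the controller. Normalize $\gamma=1$ and let $\ve=\gamma_\infty$. The solution of \eqref{ric} stays bounded as long as $\ve\Lambda$ is small. Each state variable increases $\Lambda$ by at most about $2\ve(1+\Lambda')$, where $\Lambda'$ is the gain produced by the faster variables. Hence $\Lambda$ is at most about $e^{2n\ve}$, and the threshold is reached when $\ve e^{2n\ve}\approx1$. For the upper bound we make this precise without any separation of time scales. For the lower bound we attain the growth with a chain of slower and slower states, each governed by algebraic equations that we solve explicitly.

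Mixed $H_2/H_\infty$ control has convex formulations that are feasible for every $\gamma>\gamma_\infty$, see \cite{BH,KR}. The game formulation has been extended to stochastic \cite{CZ}, nonlinear \cite{MA}, partially observed \cite{XYM} and infinite dimensional \cite{SZMT} systems. These works express equilibria through coupled Riccati or Hamilton--Jacobi equations. The recent paper \cite{SZMT} proves solvability on short intervals and in a specific example, and keeps it as a hypothesis in general. The closest earlier work is that of Freiling, Jank and Abou-Kandil \cite{FJA}, who obtained sufficient conditions for global existence in coupled Riccati systems by comparison arguments. See also \cite{PMC} for the algebraic equations of closed-loop Nash games. We know of no published criterion involving only $\gamma/\gamma_\infty$ and $n$.

Some of our tools have classical antecedents. Lemma~\ref{lem:hankel}(i) is a time-varying form of the bound of Enns \cite{En} and Glover \cite{Gl} on a gain by twice the sum of the Hankel singular values; other time-varying versions are in \cite{LB,SR}. Lemma~\ref{lem:hankel}(ii) is the usual dyadic estimate for triangular truncations \cite{KP}. Our examples exploit a fact noticed by Gardner and Cruz \cite{GC}: the slow limit of a feedback Nash equilibrium need not be an equilibrium of the game in which the fast states have been eliminated.

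Section~\ref{sec:pre} collects some identities and bounds on gains. Section~\ref{sec:apriori} contains the a priori estimates, from which Section~\ref{sec:exist} derives the existence theorems. Section~\ref{sec:examples} constructs the examples.

\section{Preliminaries}\label{sec:pre}

\subsection{The closed loop system}

Replacing $B_1$ by $B_1/\gamma$ divides $\gamma_\infty$ by $\gamma$, so in all proofs we take $\gamma=1$. For symmetric $X,Y$ we write
\[
F=B_1^\top X,\quad K=B_2^\top Y,\quad D=Y-X,\quad A_K=A-B_2K,\quad A_c=A_K+B_1F .
\]
We treat two settings together.
\begin{itemize}
\item In the \emph{finite horizon setting}, $(X,Y)$ solves \eqref{ric} on an interval $\cI=[t_0,T]$.
\item In the \emph{stationary setting}, the coefficients are constant, $T=\infty$ and $\cI=[0,\infty)$. The pair $(X,Y)$ is a constant symmetric solution of the two equations in \eqref{ric}, without terminal conditions, and it is \emph{stabilizing}, meaning that $A_c$ and $A_K$ are Hurwitz.
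\end{itemize}
In the second setting all the trajectories we integrate tend to zero, so boundary terms at $T$ vanish in both cases. We denote by $\|\cdot\|$ the $L^2$ norm or an operator norm, and by $\|\cdot\|_1$ the trace norm.

The equations \eqref{ric} are equivalent to any two of
\begin{align}
-\dot Y&=A_c^\top Y+YA_c+Q+K^\top K,\label{eqY}\\
-\dot D&=A_c^\top D+DA_c+F^\top F,\label{eqD}\\
-\dot X&=A_K^\top X+XA_K+Q+K^\top K+F^\top F.\label{eqX}
\end{align}
Hence $X\ge0$ and $D\ge 0$. Differentiation gives two energy identities. If $\dot x=A_cx+B_2e$ and $z=(Cx,e-Kx)$, then
\begin{equation}\label{enY}
\frac{d}{dt}\,x^\top Yx=|e|^2-|z|^2 .
\end{equation}
If $\dot y=A_Ky+B_1w$ and $z=(Cy,-Ky)$, then
\begin{equation}\label{enX}
\frac{d}{dt}\,y^\top Xy=|w|^2-|z|^2-|w-Fy|^2 .
\end{equation}
They show that $u=-Kx$ and $w=Fx$ are best replies to each other.

Let $P$ solve the Riccati equation of the linear-quadratic regulator. Thus $\xi^\top P(t)\xi$ is the least value of $\|z\|^2$ on $(t,T)$ when $x(t)=\xi$ and $w=0$, over the controls with $x\to0$ if $T=\infty$. Taking $w=0$ in \eqref{enX} we obtain
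\begin{equation}\label{order}
0\le P\le X\le Y .
\end{equation}

\subsection{Gains and Hankel operators}

Let $\cX_t=\R^n/\ker Y(t)$, with the Euclidean norm $|\xi|_t=(\xi^\top Y(t)\xi)^{1/2}$. By \eqref{eqD} and \eqref{enY}, the system $\dot x=A_cx+B_2e$ defines the following \emph{contractions}, for $s\le t$:
\begin{itemize}
\item $\Phi(t,s):\cX_s\to\cX_t$, the flow with $e=0$, which is onto;
\item $\cR_{s,t}:L^2(s,t)\to\cX_t$, which maps $e$ to $x(t)$ when $x(s)=0$;
\item $\cO_t:\cX_t\to L^2(t,T)$, which maps $x(t)$ to $Fx$ when $e=0$.
\end{itemize}
For an interval $J\subseteq\cI$ let $\cG_J$ be the causal operator $e\mapsto Fx$ between $L^2$ spaces on $J$, with zero initial state. We set
\[
L(J)=\|\cG_J\|,\qquad \Lambda=L(\cI).
\]
For $r\in J=[s,t]$, the Hankel operator $\Gamma_{J,r}$ is $\cO_r\cR_{s,r}$ followed by restriction to $(r,t)$. It is a contraction of rank at most $n$.

\begin{lem}\label{lem:hankel}
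Let $J\subseteq \cI$ be a compact interval.
\begin{description}
\item{\it (i)} $L(J)\le 2\sup_{r\in J}\|\Gamma_{J,r}\|_1$.
\item{\it (ii)} If $J$ is cut into consecutive intervals $J_1,\dots,J_N$, then $L(J)\le\max_iL(J_i)+\lceil\log_2N\rceil$.
\end{description}
\end{lem}

\pf {\it (i)} Let $J=[s,t]$. After a time-dependent change of basis the system reads $\dot x=Be$, $w=Fx$. For $\mu>0$ set
\[
U(r)=\mu I+\int_s^rBB^\top,\qquad V(r)=\mu I+\int_r^tF^\top F .
\]
The algebraic Riccati equation $\Pi U\Pi=V$ has a unique positive definite solution (see, e.g., \cite[Proposition 2.3]{BP}), namely $\Pi=U^{-1/2}(U^{1/2}VU^{1/2})^{1/2}U^{-1/2}$. It is Lipschitz in $r$, and its derivative solves the Sylvester equation
\[
\dot\Pi U\Pi+\Pi U\dot\Pi=-G,\qquad G:=F^\top F+\Pi BB^\top\Pi\ge0 .
\]
Fix $r$ and choose a basis in which $\Pi=I$ and $U=V=\Sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_n)$. The $\sigma_i^2$ are the eigenvalues of $UV$. In this basis $-\dot\Pi$ is the entrywise product of $G$ with the positive semidefinite matrix $\mathcal C=\big(1/(\sigma_i+\sigma_j)\big)$.

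Let $\mathbf 1=(1,\dots,1)^\top$, so that $\Sigma\mathcal C+\mathcal C\Sigma=\mathbf 1\mathbf 1^\top$. If the $\sigma_i$ are distinct, $\mathcal C$ is invertible. Multiplying by $\mathcal C^{-1}$ and taking traces gives $\mathbf 1^\top\mathcal C^{-1}\mathbf 1=2\sum\sigma_i$. Therefore $(2\sum\sigma_i)\,\mathcal C\ge\mathbf 1\mathbf 1^\top$, and by continuity this holds for all positive $\sigma_i$.

Put $\lambda=2\sup_r\sum_i\sigma_i(r)$. The Schur product theorem gives $-\lambda\dot\Pi\ge G$, whence
\[
\frac{d}{dr}\,\lambda x^\top\Pi x\le-|w|^2-|B^\top\Pi x|^2+2\lambda e^\top B^\top\Pi x\le\lambda^2|e|^2-|w|^2 .
\]
So $L(J)\le\lambda$. As $\mu\to0$, $\sum\sigma_i(r)$ tends to $\|\Gamma_{J,r}\|_1$ uniformly in $r$.

{\it (ii)} For $N=2$ the operator $\cG_J$ is block triangular, with diagonal blocks $\cG_{J_1},\cG_{J_2}$ and a Hankel operator off the diagonal. The general case follows by repeated bisection.\eop

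\section{A priori estimates}\label{sec:apriori}

In this section we make the following assumptions, for two positive numbers $\ve\le\vt\le1/4$.
\begin{description}
\item{\bf (H)} Some linear state feedback, constant and stabilizing if $T=\infty$, gives $\|z\|\le\ve\|w\|$ in \eqref{plant} whenever $x_0=0$.
\item{\bf (G)} $\ve\Lambda\le\vt$.
\item{\bf (S)} In the stationary setting, the matrix
$\cH=\begin{pmatrix}A+B_1F&-S_2\\-Q&-A^\top\end{pmatrix}$
has $n$ eigenvalues in each of the open left and right half planes.
\end{description}
The first result bounds $Y$. It also shows that the disturbance excited by a state is controlled by the gain over the time this state takes to decay.

\begin{prop}\label{prop:local}
Assume {\bf (H)}, {\bf (G)}, {\bf (S)} and set $\ve'=\ve/(1-2\vt)$. For all $t\le t'$ in $\cI$ and $\xi\in\R^n$,
\begin{gather}
\|\cO_t\xi\|\le\ve'\big(1+L([t,t'])\big)\,|\xi|_t+|\Phi(t',t)\xi|_{t'},\label{local}\\
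Y(t)\le(1-\ve-\vt^2)^{-2}P(t).\label{boundY}
\end{gather}
\end{prop}

\pf We compare the equilibrium trajectory with the solution of the linear problem
\begin{equation}\label{bvp}
\dot x=(A+B_1F)x-S_2p,\quad x(t)=\xi,\qquad -\dot p=A^\top p+Qx,\quad p(T)=0 .
\end{equation}
If $T=\infty$, the last condition means that $(x,p)$ lies in the stable subspace of $\cH$. Norms without a subscript are taken on $(t,T)$.

\step{1} We first estimate an arbitrary solution of \eqref{bvp}. Put
\[
q=p-Yx,\qquad e=-B_2^\top q,\qquad\omega=B_1^\top p,\qquad\zeta=(Cx,-B_2^\top p).
\]
Using \eqref{eqY} one finds
\[
\dot x=A_cx+B_2e,\qquad\zeta=(Cx,e-Kx),\qquad-\dot q=A_c^\top q-F^\top\omega,\qquad q(T)=0 .
\]
The last two relations say that $e=\cG^*\omega$ on each interval $(s,T)$, $s\ge t$.

Let $y$ be any trajectory of \eqref{plant} on $(s,T)$, with disturbance $w$ and output $z$. Then $\frac d{dt}p^\top y=\omega^\top w-\zeta^\top z$, so
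\begin{equation}\label{dual}
\langle\zeta,z\rangle_{(s,T)}=\langle\omega,w\rangle_{(s,T)}+p(s)^\top y(s).
\end{equation}
Choose $y(s)=0$, $w=\omega$ on $(s,T)$, and the feedback in {\bf (H)}. This yields $\|\omega\|^2_{(s,T)}\le\ve\|\zeta\|_{(s,T)}\|\omega\|_{(s,T)}$. Together with {\bf (G)} we get
\begin{equation}\label{three}
\|\omega\|_{(s,T)}\le\ve\|\zeta\|_{(s,T)},\qquad\|e\|_{(s,T)}\le\Lambda\|\omega\|_{(s,T)}\le\vt\|\zeta\|_{(s,T)} .
\end{equation}
By \eqref{enY}, $\|\zeta\|_{(s,T)}^2=|x(s)|_s^2+\|e\|_{(s,T)}^2$. Hence
\begin{equation}\label{zeta}
|x(s)|_s\le\|\zeta\|_{(s,T)}\le(1-\vt^2)^{-1/2}|x(s)|_s .
\end{equation}
If $\xi=0$, then $\zeta$, $\omega$, $e$ vanish, and so do $x$ and $q$. The solutions with $p(T)=0$ form a space of dimension $n$, by {\bf (S)} when $T=\infty$. Therefore \eqref{bvp} has exactly one solution for each $\xi$.

\step{2} Let $x^0$ solve $\dot x^0=A_cx^0$, $x^0(t)=\xi$, and set $w^0=Fx^0=\cO_t\xi$ and $z^0=(Cx^0,-Kx^0)$. Let $y$ solve $\dot y=A_Ky+B_1w^0$, $y(t)=0$, and set $z^1=(Cy,-Ky)$. We have the four relations
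\[
\|z^1\|\le\|w^0\|,\qquad\langle z^0,z^1\rangle=\|w^0\|^2,\qquad\langle\zeta,z^1\rangle=\langle\omega,w^0\rangle,\qquad\|\zeta-z^0\|=\|e\| .
\]
The first is \eqref{enX}. The second is the polarization of \eqref{enX} for $x^0$ and $y$, which are both driven by $w^0$. The third is \eqref{dual}, and the fourth is \eqref{enY} for $x-x^0$. They give $\|w^0\|^2=\langle\omega,w^0\rangle-\langle\zeta-z^0,z^1\rangle$, and so
\begin{equation}\label{w0}
\|\cO_t\xi\|\le\|\omega\|+\|e\| .
\end{equation}

\step{3} Write $L=L([t,t'])$ and $\vt'=\vt(1-\vt^2)^{-1/2}$. Split $\omega$ at the time $t'$. Since $\cG^*$ is anticausal, \eqref{three} and \eqref{zeta} give
\[
\|e\|\le L\|\omega\|+\Lambda\|\omega\|_{(t',T)}\le L\|\omega\|+\vt'|x(t')|_{t'}
\le L\|\omega\|+\vt'\big(|\Phi(t',t)\xi|_{t'}+\|e\|\big).
\]
Inserting this in \eqref{w0} we obtain
\[
(1-\vt')\|\cO_t\xi\|\le(1+L)\,\ve(1-\vt^2)^{-1/2}|\xi|_t+\vt'|\Phi(t',t)\xi|_{t'} .
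\]
As $(1-\vt')(1-\vt^2)^{1/2}\ge1-2\vt$ and $\vt'\le1/2$, this proves \eqref{local}.

\step{4} Apply \eqref{dual} with $s=t$ to the optimal trajectory of the regulator starting at $\xi$. This gives $p(t)^\top\xi\le\|\zeta\|(\xi^\top P(t)\xi)^{1/2}$. Apply it next to $x$ itself, whose disturbance is $Fx$ and whose output is $\zeta$:
\[
\|\zeta\|^2=\langle\omega,Fx\rangle+p(t)^\top\xi .
\]
Now $\|Fx\|\le\|\cO_t\xi\|+\Lambda\|e\|\le(1+\Lambda\vt)\|\zeta\|$, so that $\langle\omega,Fx\rangle\le(\ve+\vt^2)\|\zeta\|^2$. Since $|\xi|_t\le\|\zeta\|$, \eqref{boundY} follows.\eop

\begin{rem}\rm
Lemma~\ref{lem:hankel}(i) gives $\Lambda\le2n$ for every solution. So \eqref{boundY}, with $\vt=1/4$ and $\ve=1/(8n)$, excludes blow-up and shows that $\kappa_n$ is finite for each $n$. The sharp bound needs the localization in \eqref{local}.
\end{rem}

For large $n$ we set
\begin{equation}\label{param}
\ve_n=\frac{\log n-6\log\log n}{2n},\qquad\vt_n=\frac1{\log n}\,.
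\end{equation}
The next result says that, with these values, {\bf (G)} improves itself.

\begin{prop}\label{prop:multi}
There is an absolute constant $n_0$ such that, if $n\ge n_0$ and {\bf (H)}, {\bf (G)}, {\bf (S)} hold with $\ve=\ve_n$ and $\vt=\vt_n$, then $\ve\Lambda\le\vt/2$.
\end{prop}

\pf We classify time intervals by the number of directions that decay in them, and bound the gain class by class. Set
\[
R=\lceil\log^2n\rceil,\qquad k=\lceil n/R\rceil,\qquad\delta_j=n^{-(R+1-j)}\quad(j=1,\dots,R).
\]
Say that $[s,t]\subseteq\cI$ is \emph{of class $j$} if $\Phi(t,s)$ has at most $jk$ singular values smaller than $\delta_j$. Here the singular values are $\dim\cX_s$ in number, zeros included. Equivalently, $|\Phi(t,s)\xi|_t\ge\delta_j|\xi|_s$ on a subspace of $\cX_s$ of codimension at most $jk$. In that case $[r,t]$ is also of class $j$ for every $r\in[s,t]$, because $\Phi(r,s)$ is a surjective contraction. Define
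\[
\ell_j=1+\sup\{L(J):J\text{ is of class }j\}\le1+\Lambda<\infty .
\]
Every compact interval is of class $R$, so $\ell_R=1+\Lambda$.

Fix $j$ and an interval $[t_1,t_2]$ of class $j$. For $r\in[t_1,t_2]$ let $\pi_r$ be the orthogonal projection of $\cX_r$ onto the span of the right singular vectors of $\Phi(t_2,r)$ with singular value smaller than $\delta_j$. Its rank is at most $\min(jk,n)$, and
\begin{equation}\label{proj}
|\xi-\pi_r\xi|_r\le\delta_j^{-1}|\Phi(t_2,r)\xi|_{t_2}\qquad(\xi\in\cX_r).
\end{equation}

\step{1} We claim that
\begin{equation}\label{trace}
\|\cO_r\pi_r\|_1\le k\ve'\sum_{i\le j}\ell_i+3 .
\end{equation}
List the singular values of the restriction of $\cO_r$ to the range of $\pi_r$ in increasing order. It suffices to show, for each $i\le j$, that those with index at most $ik$ do not exceed $\ve'\ell_i+3/n$.

Suppose first that $[r,t_2]$ is of class $i$, as is always the case for $i=j$. Then \eqref{local} with $t'=t_2$ bounds all of them by $\ve'\ell_i+\delta_j\le\ve'\ell_i+1/n$.

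Otherwise $i<j$. The singular values of $\Phi(t',r)$ are continuous in $t'$ and equal to $1$ at $t'=r$. So there is a largest $t'\in[r,t_2)$ such that $[r,t']$ is of class $i$, and at this time at least $ik$ singular values are at most $\delta_i$. Let $E\subseteq\cX_r$ be a subspace of dimension $ik$ on which $|\Phi(t',r)\xi|_{t'}\le\delta_i|\xi|_r$. For $\xi\in E$, \eqref{local} and \eqref{proj} give
\[
\|\cO_r\xi\|\le(\ve'\ell_i+1/n)|\xi|_r,\qquad|\xi-\pi_r\xi|_r\le(\delta_i/\delta_j)|\xi|_r\le|\xi|_r/n .
\]
Thus $\pi_rE$ has dimension $ik$. The norm $\tau$ of $\cO_r$ on $\pi_rE$ satisfies $\tau\le1$ and $(1-1/n)\tau\le\ve'\ell_i+2/n$. Hence $\tau\le\ve'\ell_i+3/n$, and the min-max principle proves the claim.

\step{2} The operator $\cR_{t_1,t_2}$ is a contraction of rank at most $n$, so its squared Hilbert--Schmidt norm is at most $n$. The squared Hilbert--Schmidt norm of its restriction to inputs supported in $J$ is the integral over $J$ of a fixed function. We can therefore cut $[t_1,t_2]$ into $N=n^{2R+3}$ intervals, on each of which this integral is at most $n/N$.

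Let $J=[s,t]$ be one of them and let $r\in J$. The operator $\Phi(t_2,r)\cR_{s,r}$ is the restriction of $\cR_{t_1,t_2}$ to $L^2(s,r)$. By \eqref{proj},
\[
\|(I-\pi_r)\cR_{s,r}\|\le n^R(n/N)^{1/2}=1/n,
\]
and so $\|(I-\pi_r)\cR_{s,r}\|_1\le1$. With \eqref{trace} this gives
\[
\|\Gamma_{J,r}\|_1\le\|\cO_r\pi_r\|_1+\|(I-\pi_r)\cR_{s,r}\|_1\le k\ve'\sum_{i\le j}\ell_i+4 .
\]

\step{3} Apply Lemma~\ref{lem:hankel}(i) to each $J$, then Lemma~\ref{lem:hankel}(ii) to $[t_1,t_2]$, and take the supremum over the intervals of class $j$. We obtain
\[
\ell_j\le s_j:=\beta+\alpha\sum_{i\le j}\ell_i,\qquad\alpha=2k\ve',\qquad\beta=10+(2R+3)\log_2n .
\]
Then $s_j\le s_{j-1}+\alpha s_j$ and $s_0=\beta$. For large $n$ we have $\alpha<1$, so $1+\Lambda\le\beta(1-\alpha)^{-R}$.

By \eqref{param}, $R\alpha=2n\ve+O(1)$, $R\alpha^2=O(1)$ and $\beta=O(\log^3n)$. Hence
\[
\ve\Lambda=O\big(\ve\,e^{2n\ve}\log^3n\big)=O\big(\log^{-2}n\big),
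\]
with absolute constants. This is at most $\vt_n/2$ for large $n$.\eop

\section{Existence of equilibria}\label{sec:exist}

We enlarge $n_0$ so that $0<\ve_n\le\vt_n\le1/4$ and $(1-\ve_n-\vt_n^2)^{-2}\le1+3/\log^2n$ for $n\ge n_0$. Our main result for the finite horizon game follows.

\begin{thm}\label{thm:fin}
Let $n\ge n_0$, $T<\infty$, and
\begin{equation}\label{margin}
\gamma>\frac{2n}{\log n-6\log\log n}\,\gamma_\infty .
\end{equation}
Then \eqref{ric} has a unique solution on $[0,T]$, and
\begin{equation}\label{near}
P\le X\le Y\le\Big(1+\frac3{\log^2n}\Big)P .
\end{equation}
\end{thm}

\pf After the normalization $\gamma=1$, assumption {\bf (H)} holds with $\ve=\ve_n$. Consider the maximal backward solution of \eqref{ric}, which is unique and symmetric. On its interval of existence the function $t_0\mapsto\ve_nL([t_0,T])$ is continuous and vanishes at $T$. By Proposition~\ref{prop:multi} it takes no value in $(\vt_n/2,\vt_n]$, so it never exceeds $\vt_n/2$. Then \eqref{order} and \eqref{boundY} give \eqref{near} on the whole interval of existence. The solution is bounded and therefore global.\eop

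For constant coefficients and $T=\infty$, the level $\gamma_\infty$ is the infimum of the gain over constant stabilizing feedbacks.

\begin{thm}\label{thm:inf}
Let the coefficients be constant, with $(A,B_2)$ stabilizable and $(C,A)$ detectable. If $n\ge n_0$ and \eqref{margin} holds, then the algebraic equations associated with \eqref{ric} have a stabilizing solution, and it satisfies \eqref{near}.
\end{thm}

\pf We use the Brouwer degree. Normalize $\gamma=1$ and replace $B_1$ by $\lambda B_1$, $\lambda\in[0,1]$. Assumption {\bf (H)} holds with $\ve=\ve_n$ for every $\lambda$. Let $\mathcal U$ be the set of triples $(\lambda,X,Y)$, with $X,Y$ symmetric, such that $A_c$ and $A_K$ are Hurwitz, $\ve_n\Lambda<\vt_n$, and {\bf (S)} holds. It is relatively open. Let $\mathcal Z\subset\mathcal U$ be the set of the triples that solve the algebraic equations. On $\mathcal Z$ we have \eqref{near} and $\ve_n\Lambda\le\vt_n/2$, by Section~\ref{sec:apriori}.

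\step{1} We show that $\mathcal Z$ is compact. It is bounded, and a limit point solves the equations and satisfies $0\le X\le Y$. We must check that this point lies in $\mathcal U$.

Let $v$ be an eigenvector of $A_c$ or of $A_K$ for an eigenvalue with nonnegative real part. Then \eqref{eqY} and \eqref{eqD} in the first case, and \eqref{eqX} in the second, force $Cv$, $Kv$ and $Fv$ to vanish. So $v$ is an eigenvector of $A$ for the same eigenvalue, contradicting detectability. Hence both matrices are Hurwitz, and $\ve_n\Lambda\le\vt_n/2$ by continuity of the $H_\infty$ norm.

For {\bf (S)} it is enough to exclude imaginary eigenvalues of $\cH$. Such an eigenvalue gives a nonzero periodic, possibly constant, solution $(x,p)$ of the differential equations in \eqref{bvp}. Repeat Step~1 of the proof of Proposition~\ref{prop:local}, integrating over one period and taking for $y$ the periodic response to $w=\omega$. The boundary terms cancel, and the gain bounds $\ve_n$ and $\Lambda$ are valid for periodic responses of stable systems. We get
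\[
\|\zeta\|=\|e\|\le\Lambda\|\omega\|\le\vt_n\|\zeta\| ,
\]
so $e=0$ and $\omega=0$. Then $x$ and $q$ are periodic solutions of $\dot x=A_cx$ and $\dot q=-A_c^\top q$. They vanish, a contradiction.

\step{2} For $\lambda=0$ we have $F=0$, and the only stabilizing solution is $Y=P$, $D=0$. It belongs to $\mathcal U$, since $\Lambda=0$ and $\cH$ is the Hamiltonian matrix of the regulator. At this point the derivative of \eqref{eqY}--\eqref{eqD} with respect to $(Y,D)$ consists of two copies of the invertible Lyapunov operator of $A_c$. The degree on the section $\lambda=0$ of $\mathcal U$ is thus nonzero. Since $\mathcal Z$ is compact, the degree does not depend on $\lambda$, and there is a solution for $\lambda=1$.\eop

\section{Examples without equilibria}\label{sec:examples}

This section proves the lower bound in \eqref{main}.

\begin{thm}\label{thm:blow}
For every sufficiently large $n$ there are $T<\infty$ and a system \eqref{plant} with $n$ states, $u,w\in\R^2$ and piecewise continuous coefficients, such that $\gamma_\infty\le\log n/(2n)$ and \eqref{ric} with $\gamma=1$ has no solution on $[0,T]$.
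\end{thm}

We prescribe the closed loop system and recover \eqref{plant} from it. Throughout, $\ve>0$ is small and $\gamma=1$.

\subsection{Stationary models}

\begin{defn}\label{def:model}
A \emph{model} of order $k$ is a triple of constant matrices $(A_c,B_2,F)$, of sizes $k\times k$, $k\times2$ and $2\times k$, with the following properties.
\begin{itemize}
\item $A_c$ is Hurwitz and $A_c+A_c^\top+B_2B_2^\top=0$.
\item The solution $D$ of $A_c^\top D+DA_c+F^\top F=0$ satisfies $D<I$.
\item With $B_1:=(I-D)^{-1}F^\top$ and $A:=-A_c^\top-B_1F$, the matrix $-A$ is Hurwitz, and the solution $W$ of
\begin{equation}\label{eqW}
AW+WA^\top=B_2B_2^\top-\ve^{-2}B_1B_1^\top
\end{equation}
is positive definite.
\end{itemize}
The model is \emph{accessible} if there is a continuous path $(A_c,B_2,F_s)$, $s\in[0,1]$, of models with $F_0=0$ and $F_1=F$.
\end{defn}

For a model, $(X,Y)=(I-D,I)$ is a constant solution of \eqref{eqY}--\eqref{eqX} with $Q=0$, and $W^{-1}$ solves the $H_\infty$ Riccati equation at level $\ve$. When $F=0$ we have $D=0$ and $W=I$. The next lemma shows that a model in which $W^{-1}$ is much smaller than $Y$ in some direction produces blow-up.

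\begin{lem}\label{lem:blow}
Suppose that an accessible model of order $k\le n$ satisfies $\xi^\top W^{-1}\xi<\ve^2/4$ for a unit vector $\xi$. Then there is a system with $n$ states, $u,w\in\R^2$, piecewise continuous coefficients and $\gamma_\infty\le\ve$, for which \eqref{ric} has no solution on $[0,T]$.
\end{lem}

\pf We may assume $k=n$, by adding states with zero coefficients. Primes denote derivatives with respect to the time to go $\tau=T-t$. To prove $\gamma_\infty\le\ve$ it suffices to solve
\begin{equation}\label{eqZ}
Z'=A^\top Z+ZA+Q+Z(\ve^{-2}B_1B_1^\top-B_2B_2^\top)Z,\qquad Z(0)=0,
\end{equation}
on $[0,T]$ with $Z\ge0$, because $u=-B_2^\top Zx$ then gives $\frac d{dt}x^\top Zx\le\ve^2|w|^2-|z|^2$. Where $Q=0$ and $Z=W^{-1}$, the equation reads
\begin{equation}\label{eqWt}
W'=-AW-WA^\top+B_2B_2^\top-\ve^{-2}B_1B_1^\top .
\end{equation}
We define the coefficients on four consecutive periods of $\tau$, restarting the clock in each. Coefficients that are not mentioned are zero.

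\step{1} For one unit of time take $C=I$. At the end $X=Y=Z=I$.

\step{2} For a time $1/\mu$ follow the path of models slowly. Let $F(\tau)=F_{\mu\tau}$, let $D(\tau)$ solve
\[
D'=A_c^\top D+DA_c+F^\top F,\qquad D(0)=0,
\]
and take $B_2$ from the model, $B_1=(I-D)^{-1}F^\top$ and $A=-A_c^\top-B_1F$.

We use a standard fact. Let $N_s$ and $c_s$ be continuous on $[0,1]$, with $N_s$ Hurwitz, and suppose that
\[
v'=(N_{\mu\tau}+o(1))v+c_{\mu\tau}+o(1),\qquad v(0)=-N_0^{-1}c_0,
\]
uniformly on $[0,1/\mu]$ as $\mu\to0$. Then $v(\tau)=-N_{\mu\tau}^{-1}c_{\mu\tau}+o(1)$ uniformly. Indeed, there is $\tau_0$ with $\|e^{\tau_0N_s}\|\le1/3$ for all $s$, so over each time $\tau_0$ the error is at least halved, up to $o(1)$.

Apply this first to $D$, and then to the solution of \eqref{eqWt} with $W(0)=I$. For small $\mu$ both stay uniformly close to the matrices $D$ and $W$ of the model with parameter $\mu\tau$. In particular $D<I$, so the coefficients are well defined, and $W>0$. By construction the solution of \eqref{ric} is $(X,Y)=(I-D,I)$. At the end of the period $Y=I$ and $\xi^\top W^{-1}\xi<\ve^2/4$.

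\step{3} For one unit of time take $B_2=(\xi,0)$. The numbers $y=\xi^\top Y\xi$ and $d=\xi^\top D\xi$ solve $y'=-y^2$ and $d'=-2yd$, with $y(0)=1$ and $d(0)\le1$. At the end $y=1/2$ and $d\le1/4$, so $\xi^\top X\xi\ge1/4$. Meanwhile $W'=\xi\xi^\top$, so the inequality $\xi^\top W^{-1}\xi<\ve^2/4$ persists.

\step{4} For four units of time take $B_1=(\xi,0)$. Then $W'=-\ve^{-2}\xi\xi^\top$. The inequality just recalled means that $W-4\ve^{-2}\xi\xi^\top>0$ at the start of the period, so $W$ stays positive definite and \eqref{eqZ} is solved on $[0,T]$. On the other hand $\chi=\xi^\top X\xi$ solves $\chi'=\chi^2$ with $\chi(0)\ge1/4$, and it blows up by time $4$.\eop

\subsection{Adding slow states}

To a model we associate the $2\times2$ matrices
\[
M=I-FA_c^{-1}B_1,\qquad H=B_2^\top A_c^{-1}B_1,\qquad g=FA_c^{-\top}B_2,\qquad h=HM^{-1}.
\]
We call $g$ and $h$ its \emph{responses}. They are the static reactions of $w$ to $u$ and of $u$ to $w$.

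The matrix $M$ is invertible. Indeed $\det M=\det A_K/\det A_c$, and by \eqref{eqX} a vector in the kernel of $A_K$ is in the kernel of $F$, hence in that of $A_c$. From $B_2B_2^\top=-A_c-A_c^\top$ we get
\begin{equation}\label{eqE}
E:=I+FA_c^{-\top}B_1=M-gH=(I-gh)M .
\end{equation}
Since $\det E=\det(-A)/\det A_c\ne0$, the matrix $I-gh$ is invertible, and
\begin{equation}\label{eqFA}
FA^{-1}=-E^{-1}FA_c^{-\top}.
\end{equation}
Replacing $B_2$ by $B_2O$, with $O$ orthogonal, changes the responses into $(gO,O^\top h)$ and leaves $D,A,B_1,W$ unchanged.

Let $\cA_k$ be the closure of the set of responses of accessible models of order $k$. We allow the empty model, so that $\cA_0=\{(0,0)\}$.

Let $m\in\{1,2\}$, let $b$ be an $m\times2$ matrix with $bb^\top=2I$, and let $f$ be a $2\times m$ matrix with $\Delta:=f^\top f/2<I$. For a pair $(g,h)$ with $I-gh$ invertible define
\begin{equation}\label{slow}
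\begin{aligned}
b_1&=(I-\Delta)^{-1}(f^\top+\Delta bh)(I-gh)^{-1},& b_2&=b-b_1g,\\
a&=I-b_1(f+gb^\top),&\ell&=(I-\Delta)^{-1}(f^\top+bh).
\end{aligned}
\end{equation}
We say that $f$ is \emph{feasible} if $I+f\ell$ is invertible, $-a$ is Hurwitz, and the solution $W_*$ of
\[
aW_*+W_*a^\top=b_2b_2^\top-\ve^{-2}b_1b_1^\top
\]
is positive definite. The choice $f=0$ is always feasible.

\begin{lem}\label{lem:ext}
Let $(g,h)\in\cA_k$ with $I-gh$ invertible, and let $\theta f$ be feasible for all $\theta\in[0,1]$. Then the pair
\begin{equation}\label{update}
g^+=g+fb,\qquad h^+=\big(h+b^\top(\ell-bh)\big)(I+f\ell)^{-1}
\end{equation}
belongs to $\cA_{k+m}$. Moreover there are accessible models of order $k+m$ for which the lower right $m\times m$ block of $W^{-1}$ is arbitrarily close to $W_*^{-1}$.
\end{lem}

\pf The hypotheses are open in $(g,h)$ and the formulas are continuous. So we may assume that $(g,h)$ are the responses of an accessible model $(A_c,B_2,F)$. For small $\eta>0$ put
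\[
\tilde A_c=\begin{pmatrix}A_c&0\\-\sqrt\eta\,bB_2^\top&-\eta I\end{pmatrix},\qquad
\tilde B_2=\begin{pmatrix}B_2\\ \sqrt\eta\,b\end{pmatrix},\qquad
\tilde F=\big(F\ \ \sqrt\eta\,f\big).
\]
The first property in Definition~\ref{def:model} holds. We mark with a tilde the matrices derived from this triple.

\step{1} The Lyapunov equation for $\tilde D$ gives, block by block,
\[
\tilde D_{22}=\Delta,\qquad\tilde D_{12}=\sqrt\eta\,\big(A_c^{-\top}(B_2b^\top\Delta-F^\top f)+O(\eta)\big),\qquad\tilde D_{11}=D+O(\eta).
\]
Hence $\tilde D<I$ for small $\eta$. Solving $(I-\tilde D)\tilde B_1=\tilde F^\top$, we find that the two blocks of $\tilde B_1$ are $B_1+O(\eta)$ and $\sqrt\eta\,(c+O(\eta))$, where
\[
(I-\Delta)c=f^\top+(\Delta bB_2^\top-f^\top F)A_c^{-1}B_1=(f^\top+\Delta bh)M .
\]
By \eqref{eqE} and \eqref{slow} this means that $cE^{-1}=b_1$ and $c+bH=\ell M$.

\step{2} We have
\[
\tilde A=-\tilde A_c^\top-\tilde B_1\tilde F=\begin{pmatrix}A_{11}&\sqrt\eta\,A_{12}\\ \sqrt\eta\,A_{21}&\eta A_{22}\end{pmatrix},
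\]
where, up to $O(\eta)$,
\[
A_{11}=A,\qquad A_{12}=B_2b^\top-B_1f,\qquad A_{21}=-cF,\qquad A_{22}=I-cf .
\]
We separate the slow variables in the usual way \cite{KKO}. By the implicit function theorem and \eqref{eqFA}, the equation $A_{21}-UA_{11}+\eta(A_{22}-UA_{12})U=0$ has a solution
\[
U=-cFA^{-1}+O(\eta)=b_1FA_c^{-\top}+O(\eta).
\]
In the variables $(x_1,\,x_2-\sqrt\eta\,Ux_1)$ the matrix $\tilde A$ is block upper triangular. Its diagonal blocks are $A+O(\eta)$ and $\eta(A_{22}-UA_{12})$, and its remaining block is $O(\sqrt\eta)$.

Up to $O(\eta)$ we have $UB_1=b_1(E-I)=c-b_1$ and $UB_2=b_1g$. Therefore $A_{22}-UA_{12}=a+O(\eta)$, and the lower blocks of $\tilde B_1$ and $\tilde B_2$ become $\sqrt\eta\,(b_1+O(\eta))$ and $\sqrt\eta\,(b_2+O(\eta))$. Thus $-\tilde A$ is Hurwitz for small $\eta$. Solving \eqref{eqW} from the lower right block upwards gives
\[
\tilde W=\mathrm{diag}(W,W_*)+O(\sqrt\eta).
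\]
This also holds in the original variables, since the change of variables is $I+O(\sqrt\eta)$. So the new triple is a model for small $\eta$, and $\tilde W^{-1}$ is as claimed.

\step{3} These estimates are uniform on compact sets of models and feasible $f$. Apply them along the path $(F_s,0)$, $s\in[0,1]$, followed by $(F,\theta f)$, $\theta\in[0,1]$. For small $\eta$ this gives a path of models starting from $\tilde F=0$, so the new model is accessible.

\step{4} Let $O=I-b^\top b$. This matrix is symmetric and orthogonal, and $bO=-b$. Inverting the triangular matrix $\tilde A_c$ we get $\tilde g=gO-fb=(g+fb)O$ and, up to $O(\eta)$,
\[
\tilde M=M+f(c+bH)=(I+f\ell)M,\qquad\tilde H=H-b^\top(c+bH)=(h-b^\top\ell)M .
\]
Replace $\tilde B_2$ by $\tilde B_2O$. As $\eta\to0$ the responses then converge to \eqref{update}.\eop

We use two special cases. Identify $\C$ with the real $2\times2$ matrices that commute with rotations, so that transposition is conjugation.
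\begin{itemize}
\item In a \emph{complex step}, $g,h\in\C$, $m=2$, $b=\sqrt2$ and $f=\sqrt2\rho$ with $\rho\in\C$.
\item In a \emph{real step}, $g$ and $h$ are diagonal, $m=1$, $b=\sqrt2\,(1,0)$ and $f=\sqrt2\rho\,(1,0)^\top$ with $\rho\in\R$. Only the first diagonal entries are involved and changed, and we denote them again by $g$ and $h$.
\end{itemize}
In both cases, for $|\rho|<1$ and $|h|<1$, the matrix $I+f\ell$ is invertible and \eqref{slow}--\eqref{update} become
\begin{gather}
g^+=g+2\rho,\qquad h^+=\frac{h+\bar r}{1+rh},\qquad r=\frac{2\rho}{1+|\rho|^2},\label{rec}\\
b_1=\frac{\sqrt2\,\bar\rho\,(1+\rho h)}{(1-|\rho|^2)(1-gh)},\qquad b_2=\sqrt2-b_1g,\qquad a=1-\sqrt2\,b_1(g+\rho).\label{coef}
\end{gather}
The step is feasible exactly when $\mathrm{Re}\,a>0$ and $|b_1|<\ve|b_2|$. In that case
\[
W_*=\frac{|b_2|^2-\ve^{-2}|b_1|^2}{2\,\mathrm{Re}\,a}\,.
\]

\subsection{Exponential growth of the response}

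Real steps make $g$ grow geometrically once $gh>1$. Since \eqref{coef} is singular at $gh=1$, we first go around this point by complex steps.

\begin{lem}\label{lem:detour}
There is an absolute constant $c_0$ such that, for all small $\ve$, some $\cA_k$ with $k\le c_0/\ve$ contains a pair $(gI,hI)$ with $g>0$, $0<h<1$ and $gh>3/2$.
\end{lem}

\pf For $2\rho=\sigma v$ and small $\sigma$, the recursion \eqref{rec} is, up to $O(\sigma^2)$, the Euler scheme with step $\sigma$ for
\[
\dot g=v,\qquad\dot h=\bar v-vh^2 .
\]
Given piecewise linear real functions $y$ and $\phi$ that vanish at $0$, choose the control $v=e^{-i\phi}\big(\dot y-\frac i2\dot\phi\tanh2y\big)$. The solution starting at $(0,0)$ is $h=e^{i\phi}\tanh y$, $g=e^{-i\phi}G$, where
\[
\dot G=\dot y+i\dot\phi\big(G-\tfrac12\tanh2y\big),\qquad G(0)=0,\qquad gh=G\tanh y .
\]
So changing $y$ translates $G$ horizontally, and changing $\phi$ rotates $G$ about the real point $\frac12\tanh2y$. We perform four moves.
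\begin{enumerate}
\item Increase $y$ from $0$ to $1$, which brings $G$ to $1$.
\item Rotate $G$ counterclockwise by a quarter turn. During the first two moves $|G|\le1$, so $|gh|\le\tanh1<1$.
\item Increase $y$ to $3$. Here $\mathrm{Im}\,G$ is a positive constant, and at the end $\mathrm{Re}\,G>2$.
\item Rotate $G$ clockwise until it is slightly below the real axis. Here $\mathrm{Re}(gh)>2\tanh3>3/2$.
\end{enumerate}
This path does not depend on $\ve$, and along it $|1-gh|$ and $1-|h|$ are bounded away from zero.

Follow the path by complex steps with $\sigma=c\ve$. The iterates stay within $O(\sigma)$ of it. By \eqref{coef}, for each step and each fraction of it, $b_1=O(\sigma)$, $b_2=\sqrt2+O(\sigma)$ and $a=1+O(\sigma)$, with absolute constants. So Lemma~\ref{lem:ext} applies at every step if $c$ is a small absolute constant. There are $O(1/\ve)$ steps, each adding two states.

During the fourth move $\mathrm{Im}(gh)$ changes sign. We shorten the step at which this happens so that $gh$ is real, and stop there. Then $gh>3/2$, and a rotation $B_2\mapsto B_2O$ makes $g$ and $h$ real and positive.\eop

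\noindent{\it Proof of Theorem~\ref{thm:blow}.} We start from the pair given by Lemma~\ref{lem:detour} and use real steps.

\step{1} Suppose that $g>0$, $0<h<1$ and $\varphi:=gh-1>0$. For $0<\rho<1$, formula \eqref{coef} gives $b_1<0$, $a>1$ and
\begin{equation}\label{ratio}
\frac{|b_1|}{b_2}=\frac{\rho(1+\rho h)}{\varphi+\rho g+\rho^2}<\frac\rho\varphi\,,
\end{equation}
where the inequality holds because $h\varphi<g$. So every $\rho\in[0,1)$ with $\rho\le\ve\varphi$ is feasible.

\step{2} As long as $\ve\varphi_j<1$, take the step $\rho_j=\ve\varphi_j$. By \eqref{rec},
\[
g_{j+1}=g_j+2\ve\varphi_j,\qquad\mathrm{artanh}\,h_{j+1}=\mathrm{artanh}\,h_j+2\,\mathrm{artanh}\,\rho_j .
\]
Thus $g_j$ and $h_j$ increase, $\varphi_j\ge1/2$, and $\varphi_{j+1}\ge(1+2\ve h_j)\varphi_j$. Moreover $\mathrm{artanh}\,h_j\ge\ve j$, so $1-h_j\le2e^{-2\ve j}$ and $\sum_j\ve(1-h_j)=O(1)$. Using $\log(1+2\ve h_j)\ge2\ve h_j-2\ve^2$ we obtain
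\[
\log\varphi_j\ge2\ve(1-\ve)j-O(1).
\]
Hence $\ve\varphi_j\ge1$ after at most $(\log(1/\ve)+O(1))/(2\ve)$ steps.

\step{3} At that point every $\rho\in[0,1)$ is feasible, and $g>\varphi\ge1/\ve$. As $\rho\to1$, the ratio \eqref{ratio} tends to $1/g<\ve$, while $b_2$ and $a$ are both of exact order $(1-\rho^2)^{-1}$. Therefore $W_*\to\infty$. One more step, with $\rho$ close to $1$, and the last assertion of Lemma~\ref{lem:ext} give an accessible model with $\xi^\top W^{-1}\xi<\ve^2/4$, where $\xi$ is the last coordinate vector.

\step{4} Including the states used in Lemma~\ref{lem:detour}, this model has order at most $(\log(1/\ve)+O(1))/(2\ve)$, with an absolute constant. For $\ve=\log n/(2n)$ this is
\[
n\,\frac{\log n-\log\log n+O(1)}{\log n}\,,
\]
which is at most $n$ for large $n$. Lemma~\ref{lem:blow} completes the proof.\eop

\begin{rem}\rm
In Theorem~\ref{thm:blow} we have $\gamma=1>\kappa\gamma_\infty$ for every $\kappa<2n/\log n$. Together with Theorem~\ref{thm:fin} this proves \eqref{main}. Since the examples have $u,w\in\R^2$, the threshold is asymptotically the same if the numbers of controls and disturbances are fixed at any values not smaller than two.
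\end{rem}

\end{document}
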